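\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\epsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Kl}{\mathrm{Kl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\re}{Re}
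\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Unconditional spectral gap for Hecke covers]{An unconditional spectral gap for Hecke congruence covers of arithmetic Schottky surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\subset\SL_2(\ZZ)$ be a non-elementary Schottky group whose limit set has dimension $\delta$. We show that for almost all primes $p$ the Hecke cover $\Gamma_0(p)\backslash\HH$ has no new eigenvalues, and no new resonances of bounded imaginary part, in the region $\re s\geq\frac67\delta+\eta$. This requires neither an unproved hypothesis nor a lower bound for $\delta$. Under the generalized Riemann hypothesis we replace $\frac67$ by $\frac56$ for every $\delta$; Soares had obtained this constant for $\delta>\frac34$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Spectral gaps for congruence covers and main result}
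Selberg \cite{Sel} showed that the congruence covers of the modular surface have no Laplace eigenvalues in $(0,\frac3{16})$, and conjectured that they have none in $(0,\frac14)$. We study the corresponding question for a non-elementary Schottky group $\Gamma\subset\SL_2(\ZZ)$.

Let $X=\Gamma\backslash\HH$ and let $\delta\in(0,1)$ be the Hausdorff dimension of the limit set. The \emph{resonances} of $X$ are the poles of the meromorphically continued resolvent $(\Delta_X-s(1-s))^{-1}$. They satisfy $\re s\leq\delta$. Those with $\re s>\frac12$ are real and correspond to the $L^2$-eigenvalues $s(1-s)$; we write $\Omega(X)$ for the multiset they form. For a prime $p$ put
\[
\Gamma(p)=\{\gamma\in\Gamma:\gamma\equiv I \bmod p\},\qquad
\Gamma_0(p)=\{\gamma\in\Gamma:\gamma\equiv\left(\begin{smallmatrix}*&*\\0&*\end{smallmatrix}\right)\bmod p\},
\]
and let $X(p)\to X_0(p)\to X$ be the associated covers. A resonance of a cover is \emph{new} if its multiplicity there exceeds its multiplicity for $X$.

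Bourgain--Gamburd--Sarnak \cite{BGS} and Oh--Winter \cite{OW} proved that new resonances stay a positive, but unspecified, distance from the line $\re s=\delta$. Lutsko \cite{Lut} recently bounded the density of small eigenvalues in congruence covers. Explicit gaps begin with Gamburd \cite{Gam}, who adapted the method of Sarnak--Xue \cite{SX} to exclude new resonances in $\re s>\frac56$ for large $p$. His bound was improved as follows.

\begin{theorem}[Calder\'on--Magee \cite{CM}]\label{thm:CM}
If $\delta>\frac45$ and $\eta>0$, then for all large $p$ the surface $X(p)$ has no new resonance in $[\frac\delta6+\frac23+\eta,\delta]$.
\end{theorem}

For Hecke covers Soares obtained a wider gap, conditional on the generalized Riemann hypothesis for quadratic Dirichlet $L$-functions (GRH).

\begin{theorem}[Soares \cite{So}]\label{thm:So}
Assume GRH and $\delta>\frac34$, and let $\eta>0$. Then $X_0(p)$ has a new resonance in $[\frac56\delta+\eta,\delta]$ for at most $O_\eps(x^{1-3\eta/\delta+\eps})$ primes $p\leq x$.
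\end{theorem}

We remove both hypotheses at a small cost in the constant, and we remove the hypothesis on $\delta$ at no cost. Given $0<\sigma\leq\delta$ and $t_0\geq0$, let
\[
\Pi=\{s\in\CC:\sigma\leq\re s\leq\delta,\ |\im s|\leq t_0\}.
\]
Let $E_0(x)$, respectively $E(x)$, be the number of primes $p\leq x$ for which $X_0(p)$, respectively $X(p)$, has a new resonance in $\Pi$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Gamma\subset\SL_2(\ZZ)$ be any non-elementary Schottky group, and let $t_0\geq0$ and $\eps>0$.
\begin{enumerate}[(i)]
\item If $\frac67\delta<\sigma\leq\delta$, then $E_0(x)\ll x^{3\delta/\sigma-5/2+\eps}$.
\item Assume GRH. If $\frac56\delta<\sigma\leq\delta$, then $E_0(x)\ll x^{7/2-3\sigma/\delta+\eps}$.
\end{enumerate}
\end{theorem}

Both exponents are below $1$ for small $\eps$, so the exceptional primes have density zero. Part (ii) contains Theorem~\ref{thm:So}. Taking $\sigma=\frac12$ gives the full analogue of Selberg's conjecture at almost all prime levels, in a range of $\delta$.

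\begin{cor}
If $\frac12<\delta<\frac7{12}$, then $\Omega(X_0(p))=\Omega(X)$ as multisets for a set of primes of density one. Under GRH this holds for $\frac12<\delta<\frac35$.
\end{cor}

The method also applies to principal covers.

\begin{theorem}\label{thm:principal}
If $\min\{\frac89\delta,\frac\delta3+\frac12\}<\sigma\leq\delta$, then $E_0(x)\leq E(x)\ll x^{1-c}$ for some $c>0$.
\end{theorem}

Since $\frac\delta3+\frac12<\frac\delta6+\frac23$, our unconditional gap is wider than that of Theorem~\ref{thm:CM} for every $\delta$, although we obtain it only for almost all primes. We have not reached the constant $\frac56$ without GRH; Remark~\ref{rem:third} identifies an estimate that would suffice. Nor do we reach the line $\re s=\frac\delta2$, which is known for random covers \cite{CMN}.

\subsection{Outline of proof}
As in \cite{CM,So}, a new resonance yields a fixed vector of a transfer operator twisted by a representation $\rho$ of $\SL_2(\FF_p)$. Expanding this vector over words of $\Gamma$ shows that a matrix coefficient of $\rho$ is large on a subset of $\Gamma$. Three steps rule this out.

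First, we let the expansion depend on $p$. Each word is extended until it becomes congruent modulo $p$ to many other words of at most comparable size. Reduction modulo $p$ is almost injective on the words stopped in this way.

Second, we show that few words stop early (Proposition~\ref{prop:sieve}). This is a three-dimensional version of Gallagher's larger sieve \cite{Gal}. We prove it by the $p$-adic determinant method of Bombieri--Pila \cite{BP}, Heath-Brown \cite{HB} and Salberger \cite{Sal}; see \cite{HV} for an earlier combination of the two ideas. It rests on an interpolation theorem for balls in $\Gamma$. The proof of that theorem uses translates of subvarieties, as in the zero estimates of Masser--W\"ustholz \cite{MW}, together with Haagerup's inequality.

Third, we bound the fourth moment of matrix coefficients of the Steinberg representation (Proposition~\ref{prop:fourth}). We expand a four-point correlation in two ways, an idea that Bernstein--Reznikov \cite{BR} used for triple products of automorphic forms. Here the two expansions are related by a kernel that can be bounded with Deligne's theorem. This step improves $\frac89$ to $\frac67$.

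For part (ii) we follow the character sum argument of \cite{So}. There the condition $\delta>\frac34$ prevents congruences between the words involved. We allow such congruences and control them with the larger sieve.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects background on Schottky groups, Hilbert functions and Kloosterman sums. Theorems~\ref{thm:main} and~\ref{thm:principal} are proved in Section~\ref{sec:proof}.

\subsection{Notation}
Implied constants may depend on $\Gamma,\sigma,t_0$ and $\eps$. We write $A\lesssim B$ for $A\ll x^{c\eps}B$, where $c$ depends only on $\Gamma$. The symbol $p\sim x$ stands for primes in $(x/2,x]$, and $\|\gamma\|$ is the Frobenius norm of a matrix. Throughout, $\omega=\sigma/\delta$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schottky groups}
The group $\Gamma$ is given by an alphabet $\mathcal A$ with $2m\geq4$ letters and a free involution $a\mapsto\bar a$, open disks $D_a$ with real centers and disjoint closures, and generators $\gamma_a=\gamma_{\bar a}^{-1}$ mapping the complement of $D_{\bar a}$ onto the closure of $D_a$. It is free, and all its non-trivial elements are hyperbolic. Put $D=\bigcup_aD_a$. For a reduced word $\ba=a_1\cdots a_n$ put $\gamma_\ba=\gamma_{a_1}\cdots\gamma_{a_n}$, and write $\ba\to b$ if $a_n\neq\bar b$.

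We measure elements by
\[
H(\gamma)=\|\gamma\|^{2\delta},\qquad B_N=\{\gamma\in\Gamma:H(\gamma)\leq N\}.
\]
The following estimates are standard; see \cite[\S2]{BD}, \cite[\S2.3]{CM} and \cite[\S2.10]{So}.

\begin{lemma}\label{lem:dist}
\begin{enumerate}[(i)]
\item For $N\geq2$ we have $|B_N|\ll N$, and the elements of $B_N$ have word length $O(\log N)$.
\item If $\ba\bb$ is reduced, then $H(\gamma_{\ba\bb})\asymp H(\gamma_\ba)H(\gamma_\bb)$.
\item If $\ba\to b$ is non-empty and $z\in D_b$, then $|\gamma_\ba'(z)|\asymp\|\gamma_\ba\|^{-2}$, and $\gamma_\ba z$ lies in a fixed compact set $D^\flat\subset D$.
\end{enumerate}
\end{lemma}

Fix a sufficiently large constant $C=C(\Gamma)$. Splitting a word after its longest prefix in $B_M$ gives
\begin{equation}\label{eq:split}
B_{MN}\subset B_MB_{CN}\qquad(M\geq2,\ N\geq1).
\end{equation}

\subsection{Twisted transfer operators and cuts}
For a finite-dimensional unitary representation $\rho$ of $\Gamma$, the operator
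\[
\mathcal L_{s,\rho}f(z)=\sum_{a\to b}\gamma_a'(z)^s\rho(\gamma_a)^{-1}f(\gamma_az)\qquad(z\in D_b)
\]
acts on vector-valued holomorphic $L^2$-functions on $D$. Its Fredholm determinant $\det(1-\mathcal L_{s,\rho})$ is the twisted Selberg zeta function $Z_\Gamma(s,\rho)$.

For large $p$ the group $\Gamma$ surjects onto $\SL_2(\FF_p)$ \cite{Gam}. By the Venkov--Zograf formula, a new resonance of $X(p)$ in $\Pi$ is then a zero of $Z_\Gamma(s,\rho)$ for a non-trivial irreducible representation $\rho$ of $\SL_2(\FF_p)$. Every such $\rho$ has dimension at least $(p-1)/2$. For $X_0(p)$, the representation is the Steinberg representation $\St$ on functions of sum zero on $\PP^1(\FF_p)$. See \cite[\S\S2.4--2.8]{So} for these facts.

Consider the left-infinite reduced words whose last letter is not $\bar b$. A \emph{$b$-cut} is a finite set of non-empty reduced words $\ba\to b$ that contains exactly one suffix of each of them. For $N\geq2$, the shortest suffixes with $H(\gamma_\ba)>N$ form a $b$-cut $\mathcal Z_b(N)$, and $N<H(\gamma_\ba)\leq CN$ on it.

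For $\iota=(a,k)\in\mathcal A\times\ZZ_{\geq0}$ put $|\iota|=k$. Let $e_\iota(z)=((z-o_a)/r_a)^k$ on the disk $D_a$ of center $o_a$ and radius $r_a$, and let $e_\iota=0$ on the other disks. There is $\vartheta<1$ with $|e_\iota|\leq\vartheta^{|\iota|}$ on $D^\flat$. The functions
\[
c_\iota(\ba;z,s)=\vartheta^{-|\iota|}\gamma_\ba'(z)^se_\iota(\gamma_\ba z)\qquad(\ba\to b,\ z\in D_b)
\]
are holomorphic in $(z,s)$. For $s$ in a bounded set they satisfy
\begin{equation}\label{eq:coeff}
|c_\iota(\ba;z,s)|\ll H(\gamma_\ba)^{-\re s/\delta}.
\end{equation}
The next lemma is a form of the refinement of Dyatlov--Zworski \cite{DZ}.

\begin{lemma}\label{lem:expand}
Suppose that $Z_\Gamma(s,\rho)=0$ with $s\in\Pi$. Then there are a holomorphic function $f=\sum_\iota f_\iota e_\iota$ with $\sup_D\|f\|=1$, and a point $z_0\in D^\flat$ with $\|f(z_0)\|\gg1$, such that
\begin{equation}\label{eq:expand}
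f(z)=\sum_\iota\vartheta^{|\iota|}\sum_{\ba\in\mathcal Z}c_\iota(\ba;z,s)\rho(\gamma_\ba)^{-1}f_\iota
\end{equation}
for every $b$, every $b$-cut $\mathcal Z$ and every $z\in D_b$. In any norm, $f_\iota$ is no larger than the supremum of $f$ over $D$.
\end{lemma}

\begin{proof}
Take $f\neq0$ with $\mathcal L_{s,\rho}f=f$. This equation gives $\sup_D\|f\|\ll\sup_{D^\flat}\|f\|$, which provides the normalization and the point $z_0$. It also shows that $\gamma_\ba'(z)^s\rho(\gamma_\ba)^{-1}f(\gamma_\ba z)$ equals the sum of the same expressions over the one-letter left extensions of $\ba$. By induction, $f(z)$ is the sum of these expressions over any $b$-cut. Inserting the Taylor series of $f$ gives \eqref{eq:expand}. The last claim is Cauchy's estimate.
\end{proof}

\subsection{Hilbert functions}
Curves and surfaces in $\PP^3(\CC)$ are closed and of pure dimension, but may be reducible. Their degree is the sum of the degrees of their components.

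For a closed set $Y$, let $h_Y(d)$ be the codimension of the space of forms of degree $d$ vanishing on $Y$, and let $Y[d]$ be the common zero set of that space. Then $h_{Y[d]}(d)=h_Y(d)$, and $Y[d']\subset Y[d]$ for $d'\geq d$. A finite set $S$ is \emph{$d$-independent} if $h_S(d)=|S|$. An irreducible curve $V$ has $h_V(d)\leq d\deg V+1$ by B\'ezout's theorem.

\begin{theorem}[Chardin--Philippon {\cite[Corollaire 3]{CP}}]\label{thm:CP}
Let $Y$ be a union of $k$-dimensional irreducible components of a subset of $\PP^3$ defined by forms of degree $d$. If $k=0$, then $Y$ is $3d$-independent. If $k=1$, then $h_Y(\nu)\geq(\nu-2d)\deg Y$ for $\nu\geq2d$.
\end{theorem}

\begin{lemma}\label{lem:surface}
If $h_Y(d)<d^3/6$, then $Y[d]\neq\PP^3$, and the union $W$ of the two-dimensional components of $Y[d]$ has $\deg W\leq6h_Y(d)/d^2$.
\end{lemma}

\begin{proof}
There are non-zero forms of degree $d$ vanishing on $Y$, and all are divisible by the equation of $W$. Hence $\deg W\leq d$ and
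\[
h_Y(d)\geq\sum_{d-\deg W<j\leq d}\binom{j+2}2\geq\frac{\deg W}{d+1}\binom{d+3}3\geq\frac{d^2\deg W}6.\qedhere
\]
\end{proof}

The following is a version of the degree reduction of Guth--Katz \cite{GK}.

\begin{lemma}\label{lem:reduction}
Let $U$ be a curve of degree $\Delta$ and let $d\geq4\sqrt\Delta$ be an integer. All but $3\Delta d$ of the points lying on two components of $U$ are contained in a (possibly empty) surface of degree at most $12\Delta/d$.
\end{lemma}

\begin{proof}
We have $h_U(d)\leq2\Delta d<d^3/6$. Let $W\subset U[d]$ be the surface from Lemma~\ref{lem:surface}. Let $U'$ be the union of the components of $U$ not contained in $W$; these are components of $U[d]$. Suppose that $e$ points lie on two components of $U'$. A form restricts to sections on the components that agree at these points, and for large $\nu$ these $e$ conditions are independent in degree $\nu$. So $h_{U'}(\nu)\leq(\nu+1)\deg U'-e$. Theorem~\ref{thm:CP} now gives $e\leq(2d+1)\Delta$.
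\end{proof}

\subsection{Kloosterman sums}
Fix a non-trivial additive character $\psi$ of $\FF_p$. For an \'etale $\FF_p$-algebra $K$ of degree four, a character $\Theta$ of $K^\times$ and $t\in\FF_p^\times$, put
\[
\Kl_\Theta(t)=\sum_{z\in K,\ \Nm z=t}\Theta(z)\psi(\Tr z).
\]
Write $\Kl$ for this sum when $K=\FF_p^4$ and $\Theta=1$.

We use the following results of Deligne and Katz; see \cite[Sommes trig., 7.8 and 7.18]{SGA} and \cite[4.1.1, 7.4.1 and 8.8.5]{Katz}. Up to sign, $\Kl_\Theta$ is the trace function of a lisse sheaf on $\mathbb G_m$ of rank $4$, pure of weight $3$. All its breaks at $\infty$ equal $\frac14$, so it is geometrically irreducible. It is tame at $0$, and the characters of its monodromy there are the four components of $\Theta$ over a field splitting $K$.

\begin{lemma}\label{lem:Kl}
If $\Theta\neq1$, then $\big|\sum_{t\neq0}\Kl_\Theta(t)\Kl(t)\big|\leq4p^{7/2}$.
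\end{lemma}

\begin{proof}
The dual of the second sheaf has unipotent monodromy at $0$, and the first sheaf does not. So their tensor product has $H_c^2=0$. By the Euler--Poincar\'e formula, the dimension of its $H_c^1$ is its Swan conductor at $\infty$, which is at most $4$. The weights on $H^1_c$ are at most $7$ by \cite{Weil2}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:principal}}\label{sec:proof}

\subsection{Reducing the proof to sums of matrix coefficients}
Put $G=\PGL_2(\FF_p)$. For $g\in G$ and $N\geq2$, let $n_{p,N}(g)$ be the number of elements of $B_N$ with image $g$. Put $\ell_N=1+\log_2|B_N|\ll\log N$. We call $\gamma\in B_N$ \emph{crowded in $B_N$} if its image $g$ has $n_{p,N}(g)>\ell_N$. The number of crowded elements is at most
\[
U_p(N)=\sum_{g:\ n_{p,N}(g)>\ell_N}n_{p,N}(g)^{4/3}.
\]
Take $\eps=3/J$ with $J$ a large integer, and put $N_j=x^{j\eps}$ for $1\leq j\leq J$.

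\begin{prop}[Stopping]\label{prop:stop}
Let $x$ be large and $p\sim x$, and let $\rho,f,z_0$ be as in Lemma~\ref{lem:expand}. There are $j\leq J$, an index $\iota$ and a set $S\subset B_{CN_j}$ such that:
\begin{enumerate}[(a)]
\item if $j<J$, then every element of $S$ is crowded in $B_{CN_j}$;
\item each fibre of $S\to G$ has $\lesssim1$ elements;
\item $\sum_{\gamma\in S}|\langle f_\iota,\rho(\gamma)f(z_0)\rangle|\gg N_j^{\omega}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z_0\in D_b$. Given a left-infinite reduced word not ending in $\bar b$, let $\ba^{(j)}$ be its suffix in $\mathcal Z_b(N_j)$. Select $\ba^{(j)}$ for the first $j$ such that $\gamma_{\ba^{(j)}}$ is crowded in $B_{CN_j}$, and select $\ba^{(J)}$ if there is no such $j$. Since $\ba^{(j)}$ determines $\ba^{(1)},\dots,\ba^{(j-1)}$, the selected words form a $b$-cut. Let $S_j\subset\Gamma$ correspond to the words selected at stage $j$. Each $S_j$ satisfies (a).

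Property (b) holds for $S_1$ because $|S_1|\ll x^\eps$. For $j\geq2$, an element of $S_j$ has the form $\gamma\gamma'$, where $H(\gamma)\ll x^\eps$ and $\gamma'$ is not crowded in $B_{CN_{j-1}}$. Given $\gamma$ and the image of $\gamma\gamma'$, there are $O(\log x)$ choices for $\gamma'$. This proves (b).

Finally, pair \eqref{eq:expand} at $z=z_0$ with $f(z_0)$. By \eqref{eq:coeff},
\[
1\ll\sum_\iota\vartheta^{|\iota|}\sum_{j\leq J}N_j^{-\omega}\sum_{\gamma\in S_j}|\langle f_\iota,\rho(\gamma)f(z_0)\rangle|.
\]
Hence (c) holds for some $\iota$ and $j$, with $S=S_j$.
\end{proof}

\subsection{The main number-theoretic bound}
This subsection is devoted to the following estimate.

\begin{prop}[Larger sieve]\label{prop:sieve}
For all $N\geq2$ and $\eps>0$ we have $\sum_pU_p(N)\ll N^{4/3+\eps}$, where the sum is over all primes.
\end{prop}

We view $\Gamma$ as a subset of $\PGL_2(\CC)\subset\PP^3(\CC)$ by means of the four matrix entries. Left multiplication acts linearly on $\PP^3$, so it preserves degrees.

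\begin{lemma}[Points on subvarieties]\label{lem:count}
Let $Y$ be a surface or a curve of degree $\Delta$. Put $c=\frac34$ in the first case and $c=\frac35$ in the second. Then $|Y\cap B_N|\ll N^\eps(\Delta N)^c$ for $N\geq1$, uniformly in $Y$.
\end{lemma}

\begin{proof}
Fix $N_*$. Let $A\geq1$ be the least number such that $|Y\cap B_N|\leq AN^\eps(\Delta N)^c$ for all surfaces and curves and all $1\leq N\leq N_*$. We bound $A$ independently of $N_*$. Let $M\geq C$ be a constant, to be chosen in terms of $\Gamma$ and $\eps$. If $N\leq M$, then $|Y\cap B_N|\ll M$. So let $M<N\leq N_*$. We may discard the components of $Y$ that lie in the quadric $\det=0$.

Let $\mathcal V$ be the set of irreducible varieties of the same dimension as $Y$ that meet $\PGL_2(\CC)$. Non-cyclic subgroups of $\Gamma$ are Zariski dense, so $\Gamma$ acts on $\mathcal V$ with cyclic stabilizers. These are amenable, and so $\ell^2(\mathcal V)$ is weakly contained in the regular representation.

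Haagerup's inequality \cite{Haa} says that convolution by a function $F$ supported on words of length at most $n$ has norm $\ll(n+1)^{3/2}\|F\|_2$. Hence $\sum_{g\in B_M}g$ has norm $\ll M^{1/2}(\log M)^{3/2}$ on $\ell^2(\mathcal V)$. Apply this to the function equal to $\sqrt{\deg V}$ on the components $V$ of $Y$ and to $0$ elsewhere. With $\mu(V)=\#\{g\in B_M:gV\subset Y\}$, we obtain
\begin{equation}\label{eq:haag}
\sum_{V\in\mathcal V}\mu(V)^2\deg V\ll M(\log M)^3\Delta.
\end{equation}

Put $U=\bigcup_{g\in B_M}g^{-1}Y$, and let $\Sigma$ be the set of points lying on two components of $U$. If $z\in V\smallsetminus\Sigma$ for a component $V$ of $U$, then exactly $\mu(V)$ elements $g\in B_M$ satisfy $gz\in Y$. For $r=1,2,4,\dots$, let $Y_r$ be the union of the $V$ with $r\leq\mu(V)<2r$. With $N'=CN/M\leq N$, the inclusion \eqref{eq:split} gives
\[
|Y\cap B_N|\leq\sum_r2r\,|Y_r\cap B_{N'}|+|B_M|\,|\Sigma\cap B_N|.
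\]
By \eqref{eq:haag} and the definition of $A$, the sum over $r$ is
\[
\ll A(\log M)^3M^{-\eps}N^\eps(\Delta N)^c\sum_rr^{1-2c},
\]
with a constant independent of $M$. Since $c>\frac12$, we can fix $M$ so that this sum is at most $\frac12AN^\eps(\Delta N)^c$. From now on constants may depend on $M$. In particular $\deg U\leq|B_M|\Delta\ll\Delta$.

If $Y$ is a surface, then $\Sigma$ is empty or a curve of degree $O(\Delta^2)$. Combining the bound for curves with $|B_N|\ll N$ gives
\[
|\Sigma\cap B_N|\ll\big(AN^\eps(\Delta^2N)^{3/5}\big)^{5/8}N^{3/8}\leq A^{5/8}N^\eps(\Delta N)^{3/4}.
\]

Now let $Y$ be a curve. If $\Delta>N^{2/3}$, then $|\Sigma\cap B_N|\ll N\leq(\Delta N)^{3/5}$. Otherwise $(N^3/\Delta)^{1/7}\geq\sqrt\Delta$, and we may apply Lemma~\ref{lem:reduction} to $U$ with $d\asymp(N^3/\Delta)^{1/7}$. The bound for surfaces gives
\[
|\Sigma\cap B_N|\ll\Delta d+AN^\eps(\Delta N/d)^{3/4}\ll AN^\eps(\Delta^6N^3)^{1/7}.
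\]
Taking a geometric mean with the bound $O(N)$, with weights $\frac7{10}$ and $\frac3{10}$, gives $|\Sigma\cap B_N|\ll A^{7/10}N^\eps(\Delta N)^{3/5}$.

Altogether $A\leq\frac12A+O(A^{7/10})$, so $A\ll1$.
\end{proof}

\begin{lemma}[Interpolation]\label{lem:interp}
Let $N$ be large in terms of $\eps$, let $S\subset B_N$ be non-empty, and put $d=\lceil N^{4/3+\eps}/|S|\rceil$. Then $S$ has a $12d$-independent subset with at least $|S|/2$ elements.
\end{lemma}

\begin{proof}
Write $n=|S|\ll N$. Then $n<d^3/6$, so the two-dimensional part $W$ of $S[d]$ has $\deg W\leq6n/d^2$ by Lemma~\ref{lem:surface}. Let $Y$ be the union of the one-dimensional components of $S[4d]$ not contained in $W$. They are also components of $S[d]$, so Theorem~\ref{thm:CP} gives
\[
2d\deg Y\leq h_Y(4d)\leq h_S(4d)\leq n.
\]
By Lemma~\ref{lem:count}, with $\eps/2$ in place of $\eps$,
\begin{align*}
|S\cap W|&\ll N^{\eps/2}(nN/d^2)^{3/4}\leq nN^{-\eps}(n/N)^{5/4},\\
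|S\cap Y|&\ll N^{\eps/2}(nN/d)^{3/5}\leq nN^{-\eps/10}(n/N)^{1/5}.
\end{align*}
Thus at least half of $S$ lies outside $W\cup Y$. These points are isolated in $S[4d]$, so they form a $12d$-independent set by Theorem~\ref{thm:CP}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sieve}]
We may assume that $N$ is large. Repeated use of Lemma~\ref{lem:interp} partitions $B_N$ into at most $\ell_N$ sets $S_i$, where $S_i$ is $d_i$-independent and $d_i|S_i|\ll N^{4/3+\eps}$. Form the integer matrix whose rows list the values of all monomials of degree $d_i$ at the elements of $S_i$. It has a non-zero minor $\mathsf D_i$ of order $|S_i|$, and
\[
\log|\mathsf D_i|\ll d_i|S_i|\log N\ll N^{4/3+2\eps}.
\]

Suppose that $n\geq2$ elements of $S_i$ have the same image in $G$. One of the four entries is a $p$-adic unit for all of them. After dividing by it, they become points $u_0+pu$ with $u_0\in\ZZ_p^3$ fixed and $u\in\ZZ_p^3$. Up to units, the corresponding rows therefore have the form
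\[
\sum_{k\in\ZZ_{\geq0}^3}p^{|k|}u^kv_k,
\]
where the $p$-integral vectors $v_k$ do not depend on the point. In the exterior product of these $n$ rows, only terms with $n$ distinct indices $k$ survive. For such indices $\sum|k|\gg n^{4/3}$.

Let $n_{p,i}(g)$ count the elements of $S_i$ with image $g$. Taking the exterior product over all fibres and summing over $p$, we get
\[
\sum_p\ \sum_{g:\ n_{p,i}(g)\geq2}n_{p,i}(g)^{4/3}\ll\sum_p\operatorname{ord}_p\mathsf D_i\ll N^{4/3+2\eps}.
\]
If $n_{p,N}(g)>\ell_N$, then $n_{p,i}(g)\geq n_{p,N}(g)/\ell_N>1$ for some $i$. Hence $\sum_pU_p(N)\ll\ell_N^{7/3}N^{4/3+2\eps}$, and $\eps$ is arbitrary.
\end{proof}

\subsection{The main representation-theoretic bound}
In this subsection $p\geq5$, norms are taken with respect to counting measure, and implied constants are absolute.

\begin{prop}[Fourth moment]\label{prop:fourth}
If $f,w\in\St$ have $\|f\|_2,\|w\|_2\leq1$, then
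\[
\sum_{g\in G}|\langle gf,w\rangle|^4\ll p^{3/2}+p^2\|f\|_4^4\|w\|_4^4.
\]
\end{prop}

Let $\mathcal O$ be the set of ordered pairs of distinct points of $\PP^1(\FF_p)$. Then $\mathcal O=G/T$, where $T$ is the diagonal torus. Let $\chi$ be the quadratic character of $\FF_p^\times$. Let $\mathcal T$ consist of the irreducible principal series of $G$, its cuspidal representations, and $\St\otimes(\chi\circ\det)$. The character table of $G$ gives
\[
\ell^2(\mathcal O)=V_0\oplus\bigoplus_{\tau\in\mathcal T}\tau,\qquad V_0\cong\mathbf 1\oplus\St\oplus\St,
\]
where $V_0$ is the space of functions $a(u)+b(v)$. We write $F_0$ and $F_\tau$ for the components of $F\in\ell^2(\mathcal O)$.

The projection onto $\tau$ has kernel $\frac{\dim\tau}{|\mathcal O|}\Phi_\tau$, where
\[
\Phi_\tau(gT,g'T)=\frac1{p-1}\sum_{t\in T}\tr\tau(g^{-1}g't)
\]
is real and bounded by $1$. The $G$-orbits of quadruples of distinct points are classified by the cross-ratio
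\[
\xi(u,v;u',v')=\frac{(u-v')(u'-v)}{(u-v)(u'-v')}\in\FF_p\smallsetminus\{0,1\}.
\]
Write $\Phi_\tau(\xi)$ for the value of $\Phi_\tau$ on the orbit $\xi$. For fixed $(u,v)$, each $\xi$ is attained by $p-1$ pairs $(u',v')$. Since the projection is idempotent, $\sum_\xi\Phi_\tau(\xi)^2\ll1$. Therefore
\begin{equation}\label{eq:l1}
\sum_{\xi\neq0,1}|\Phi_\tau(\xi)|\ll p^{1/2}.
\end{equation}

\begin{lemma}\label{lem:cross}
For all $\tau,\tau'\in\mathcal T$ we have $\sum_{\xi\neq0,1}\Phi_\tau(\xi)\Phi_{\tau'}(1/\xi)\ll p^{-1/2}$.
\end{lemma}

\begin{proof}
The character table attaches to $\tau$ an algebra $K\in\{\FF_p^2,\FF_{p^2}\}$ and a non-trivial character $\theta$ of $K^\times/\FF_p^\times$, with the following property. If $g\neq1$ and $r=(\tr g)^2/\det g\neq0$, then $\tr\tau(g)$ equals
\[
\kappa_\theta(r)=\pm\sum_{z\in K,\ \Tr z=1,\ \Nm z=1/r}\theta(z),
\]
with the plus sign when $K$ is split. For $\tau=\St\otimes(\chi\circ\det)$ one takes $K$ split and $\theta=\chi\circ\Nm$, and subtracts $\chi(r)$ from this expression. In all cases $|\tr\tau(g)|\leq2$ for $g\neq1$.

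If $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $abcd\neq0$, then $(T,gT)$ has cross-ratio $\xi=ad/(ad-bc)$. The element $g\operatorname{diag}(\lambda d/a,1)$ has $r=\xi(\lambda+1)^2/\lambda$. Hence
\[
\Phi_\tau(\xi)=\Psi_\theta(\xi)+O(1/p),\qquad
\Psi_\theta(\xi)=\frac1{p-1}\sum_{\lambda\neq0,-1}\kappa_\theta\Big(\xi\frac{(\lambda+1)^2}\lambda\Big).
\]
The error accounts for $\lambda=-1$ and for the subtracted term, whose sum over $\lambda$ is $O(1)$. We also have $\Psi_\theta(1)\ll1/p$. Indeed, for $\xi=1$ and $\lambda\neq\pm1$ the summand is $\theta(\lambda,1)+\theta(1,\lambda)$ if $K$ is split, and $0$ otherwise. Let $(K',\theta')$ belong to $\tau'$. By \eqref{eq:l1}, it suffices to bound
\[
\mathcal S=\sum_{\xi\neq0}\Psi_\theta(\xi)\Psi_{\theta'}(1/\xi)=\frac1{p-1}\sum_\alpha\widehat\Psi_\theta(\alpha)\widehat\Psi_{\theta'}(\alpha).
\]
Here $\alpha$ runs over the characters of $\FF_p^\times$, and $\widehat\Psi_\theta(\alpha)=\sum_{\xi\ne0}\Psi_\theta(\xi)\bar\alpha(\xi)$.

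This transform factors as
\[
\widehat\Psi_\theta(\alpha)=\frac{\pm1}{p-1}\Big(\sum_{z\in K^\times,\ \Tr z=1}\theta(z)\alpha(\Nm z)\Big)\Big(\sum_{\lambda\neq0,-1}\alpha\Big(\frac{(\lambda+1)^2}\lambda\Big)\Big).
\]
Let $\mathfrak g$ denote Gauss sums over $\FF_p$, and put $\mathfrak g_\theta(\alpha)=\sum_{z\in K^\times}\theta(z)\alpha(\Nm z)\psi(\Tr z)$. Suppose that $\alpha^2\neq1$. Sorting $z$ by its trace shows that the first bracket is $\mathfrak g_\theta(\alpha)/\mathfrak g(\alpha^2)$. The second is the Jacobi sum $\mathfrak g(\bar\alpha)^2/\mathfrak g(\bar\alpha^2)$. Thus
\begin{equation}\label{eq:mellin}
\widehat\Psi_\theta(\alpha)=\pm\frac{\mathfrak g_\theta(\alpha)\,\mathfrak g(\bar\alpha)^2}{p(p-1)},
\end{equation}
with a sign depending only on $K$. If $\alpha^2=1$, then both sides of \eqref{eq:mellin} are $O(1)$: the first bracket is $O(1)$ for $\alpha=1$, and the second is $O(1)$ for $\alpha=\chi$.

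Let $\Theta=(\theta,\theta')$, a non-trivial character of $(K\times K')^\times$. Then
\[
\mathfrak g_\theta(\alpha)\mathfrak g_{\theta'}(\alpha)=\sum_{t\ne0}\Kl_\Theta(t)\alpha(t),\qquad\mathfrak g(\bar\alpha)^4=\sum_{t\ne0}\Kl(t)\bar\alpha(t).
\]
Orthogonality of characters and Lemma~\ref{lem:Kl} give
\[
\mathcal S=\frac{\pm1}{p^2(p-1)^2}\sum_{t\ne0}\Kl_\Theta(t)\Kl(t)+O(1/p)\ll p^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fourth}]
Define functions on $\mathcal O$ by
\[
F(u,v)=f(u)f(v),\qquad F'(u,v)=\overline{f(u)}f(v),\qquad W(u,v)=w(u)w(v).
\]
Since $f$ and $w$ have sum zero, the row and column sums of these functions are $-f^2$, $-|f|^2$ and $-w^2$, all of norm at most $1$. The non-zero singular values of the map $(a,b)\mapsto a(u)+b(v)$ are at least $\sqrt{p-1}$. Hence $\|F_0\|^2$, $\|F'_0\|^2$ and $\|W_0\|^2$ are $O(1/p)$. It follows that
\[
\langle gf,w\rangle^2=\langle g(f^2),w^2\rangle+O(1/p)+\sum_{\tau\in\mathcal T}\langle gF_\tau,W_\tau\rangle.
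\]
The constant components of $f^2$ and $w^2$ contribute $O(1/p)$ to the first term. By Schur orthogonality,
\[
\sum_g|\langle gf,w\rangle|^4\ll p^2\|f\|_4^4\|w\|_4^4+p+p^2\sum_{\tau\in\mathcal T}\|F_\tau\|^2\|W_\tau\|^2.
\]
It remains to prove that $\|F_\tau\|^2\ll p^{-1/2}$ for every $\tau\in\mathcal T$.

We compute $\|F_\tau\|^2$ with the projection kernel. There are six orbits in $\mathcal O\times\mathcal O$ on which the four points are not distinct. On each, the sum of $F(u',v')\overline{F(u,v)}$ is $O(1)$, again because $f$ has sum zero. Therefore
\begin{equation}\label{eq:Ftau}
\|F_\tau\|^2\ll\frac1p+\frac1p\Big|\sum_{\xi\ne0,1}\Phi_\tau(\xi)R(\xi)\Big|,\qquad
R(\xi)=\sum_{\xi(u,v;u',v')=\xi}F(u',v')\overline{F(u,v)}.
\end{equation}

Now regroup the four points. Exchanging $v$ and $v'$ inverts the cross-ratio, and
\[
F(u',v')\overline{F(u,v)}=F'(u,v')\overline{F'(u',v)}.
\]
So $R(\xi)=\langle A_{1/\xi}F',F'\rangle$, where $A_\xi$ is the adjacency operator of the orbit $\xi$. This operator commutes with $G$, has norm $p-1$, and acts on $\tau'\in\mathcal T$ by the scalar $(p-1)\Phi_{\tau'}(\xi)$. Hence
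\[
R(\xi)=(p-1)\sum_{\tau'\in\mathcal T}\|F'_{\tau'}\|^2\,\Phi_{\tau'}(1/\xi)+O(1).
\]
Insert this into \eqref{eq:Ftau}. Since $\sum_{\tau'}\|F'_{\tau'}\|^2\leq1$, Lemma~\ref{lem:cross} and \eqref{eq:l1} give $\|F_\tau\|^2\ll p^{-1/2}$.
\end{proof}

\subsection{Finishing the unconditional proofs}
Fix $\beta\in(\frac12,1)$ and put $y=x^\beta$. Let $Q_p$ count the quadruples $(\gamma_1,\gamma_1',\gamma_2,\gamma_2')$ in $B_{C\sqrt y}$ for which the elements $h_i=\gamma_i^{-1}\gamma_i'$ do not commute, but $\tr[h_1,h_2]\equiv2\bmod p$. A non-trivial commutator is hyperbolic, so $\tr[h_1,h_2]-2$ is a non-zero integer of size $x^{O(1)}$. Hence $\sum_{p\sim x}Q_p\ll y^2$.

Call $p\sim x$ \emph{good} if
\[
Q_p\leq y\qquad\text{and}\qquad U_p(CN_j)\leq N_j^{4/3}/y\quad(1\leq j\leq J).
\]
By Proposition~\ref{prop:sieve}, all but $\lesssim y$ primes $p\sim x$ are good.

Suppose that $p$ is good and that $Z_\Gamma(s,\rho)=0$, where $s\in\Pi$ and $\rho$ is a non-trivial irreducible representation of $\SL_2(\FF_p)$. Take $j,\iota,S$ from Proposition~\ref{prop:stop}, and write $N=N_j$. Then
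\begin{equation}\label{eq:size}
|S|\ll N^{4/3}/y.
\end{equation}
For $j<J$ this follows from (a). For $j=J$ it follows from $|S|\ll N=x^3$.

The function $\varphi(g)=|\langle f_\iota,\rho(g)f(z_0)\rangle|$ is defined on $\mathrm{PSL}_2(\FF_p)\subset G$. By (b), (c) and H\"older's inequality,
\begin{equation}\label{eq:holder}
N^\omega\lesssim|S|^{1-1/q}\|\varphi\|_q\qquad(1\leq q\leq\infty).
\end{equation}
We have $\|\varphi\|_\infty\leq1$. Schur orthogonality and $\dim\rho\gg p$ give $\|\varphi\|_2\ll x$. In particular, by \eqref{eq:size},
\begin{equation}\label{eq:L2}
1\lesssim N^{2/3-\omega}y^{-1/2}x.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Here $\rho=\St$ and $\omega>\frac67$, and we take $3/\omega-\frac52<\beta<1$. To use Proposition~\ref{prop:fourth}, we first show that the values of $f$ are spread out over $\PP^1(\FF_p)$. We use the commutator test for Borel subgroups, as in Bourgain--Gamburd \cite{BG}.

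Fix $u\in\PP^1(\FF_p)$, and let $e$ be the number of pairs $\gamma\neq\gamma'$ in $B_{C\sqrt y}$ with $\gamma u=\gamma'u$. Two such pairs give elements $h_1,h_2\neq I$ that fix $u$, so $\tr[h_1,h_2]\equiv2\bmod p$. If $h_1$ and $h_2$ commute, then $h_2$ lies in the cyclic centralizer of $h_1$ and has word length $O(\log x)$. Given the first pair, this leaves $O(\log x)$ choices for $h_2$, and so $O(\sqrt y\log x)$ choices for the second pair. Thus $e^2\ll e\sqrt y\log x+Q_p$, and $e\lesssim\sqrt y$.

By Cauchy--Schwarz, $\sum_{\gamma\in B_{C\sqrt y}}|v(\gamma u)|\lesssim y^{1/4}\|v\|_2$ for every function $v$ on $\PP^1(\FF_p)$. Applying \eqref{eq:expand} with the cuts $\mathcal Z_b(\sqrt y)$ gives
\[
\|f(z)\|_\infty\lesssim y^{1/4-\omega/2}\qquad(z\in D).
\]
The same bound holds for $f_\iota$, by Lemma~\ref{lem:expand}. Since $\|v\|_4^4\leq\|v\|_\infty^2\|v\|_2^2$, Proposition~\ref{prop:fourth} yields
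\[
\|\varphi\|_4^4\lesssim x^{3/2}+x^2y^{1-2\omega}\ll x^{3/2}.
\]
The last step holds because $\beta(2\omega-1)-\frac12\geq(1-\omega)(5\omega-3)/\omega\geq0$. Now \eqref{eq:size} and \eqref{eq:holder} with $q=4$ give
\begin{equation}\label{eq:L4}
1\lesssim N^{1-\omega}y^{-3/4}x^{3/8}.
\end{equation}

Raise \eqref{eq:L2} to the power $3-3\omega$ and \eqref{eq:L4} to the power $3\omega-2$, and multiply. The powers of $N$ cancel, leaving
\[
y^{3\omega/4}\lesssim x^{(18-15\omega)/8}.
\]
For small $\eps$ and large $x$, this contradicts $\beta>3/\omega-\frac52$. So $X_0(p)$ has no new resonance in $\Pi$ when $p$ is good, and $E_0(x)-E_0(x/2)\lesssim x^\beta$. Summing over dyadic ranges, with $\beta$ close to $3/\omega-\frac52$ and $\eps$ small, proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principal}]
It suffices to reach a contradiction for some $\beta<1$ and all small $\eps$.

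First let $\omega>\frac89$. The case $q=\infty$ of \eqref{eq:holder} gives $1\lesssim N^{4/3-\omega}y^{-1}$. Raise this to the power $\frac32\omega-1$, and multiply by \eqref{eq:L2} raised to the power $2-\frac32\omega$. We obtain $y^{3\omega/4}\lesssim x^{2-3\omega/2}$, which is false for $\beta$ close to $1$.

Now let $\sigma>\frac\delta3+\frac12$. We claim that
\begin{equation}\label{eq:size2}
|S|\lesssim N^{2/\delta}x^{-3}.
\end{equation}
This is clear for $j=J$. For $j<J$, the size of $S$ is at most the number of pairs $\gamma\neq\gamma'$ in $B_{CN}$ with $h=\gamma^{-1}\gamma'\equiv\pm I\bmod p$.

We count such $h$ as in \cite{SX}. Their trace is congruent to $\pm2$ modulo $p^2$ and is not $\pm2$. So if $\|h\|\leq R$, then $R\gg p^2$, and there are $O(R/p^2)$ choices for the trace and $O(R/p)$ for the upper left entry. These determine the non-zero product of the off-diagonal entries. By the divisor bound, there are $\lesssim M^{1/\delta}x^{-3}$ elements $h$ with $H(h)\asymp M$, for each $M\ll N^2$.

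Given such an $h$, write $\gamma=\gamma_{\bc\ba}$ and $\gamma'=\gamma_{\bc\ba'}$, where $\bc$ is the longest common prefix. The pair $(\ba,\ba')$ comes from one of the $O(\log x)$ splittings of the reduced word of $h$. One of $H(\gamma_\ba)$ and $H(\gamma_{\ba'})$ is $\gg\sqrt M$, so $H(\gamma_\bc)\ll N/\sqrt M$. Thus $h$ arises from $\lesssim N/\sqrt M$ pairs. Summing over dyadic $M\ll N^2$ proves \eqref{eq:size2}.

Put $\lambda=3(1-\sigma)/(3-2\delta)$, which lies in $(0,\frac12)$. The geometric mean of \eqref{eq:size} and \eqref{eq:size2}, with weights $\lambda$ and $1-\lambda$, is
\[
|S|\lesssim N^{2\omega}y^{-\lambda}x^{-3(1-\lambda)}.
\]
Then \eqref{eq:holder} with $q=2$ gives $y^\lambda x^{3(1-\lambda)}\lesssim x^2$. This is false for $\beta$ close to $1$.
\end{proof}

\begin{remark}\label{rem:third}
A bound $\|\varphi\|_3^3\lesssim p^{3/2}$ for the matrix coefficients above, used in \eqref{eq:holder} in place of the fourth moment, would give the constant $\frac56$ without GRH. We are unable to prove such a bound.
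\end{remark}

\subsection{Finishing the conditional proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $N=x^{3/2}$ and $M=C^2\sqrt N$. Let $\mathcal P$ be the set of $p\sim x$ with $U_p(M)\leq x^{1/2}$. By Proposition~\ref{prop:sieve}, it omits $\lesssim x^{1/2}$ primes $p\sim x$.

Since $B_{CN}\subset B_MB_M$ by \eqref{eq:split}, Cauchy--Schwarz gives, for $p\in\mathcal P$,
\[
\max_gn_{p,CN}(g)\leq\sum_gn_{p,M}(g)^2\leq\ell_M|B_M|+U_p(M)^{3/2}\lesssim x^{3/4}.
\]
A second application of Proposition~\ref{prop:sieve} now shows that
\begin{equation}\label{eq:coll}
\sum_{p\in\mathcal P}\sum_gn_{p,CN}(g)^2\lesssim xN+x^{1/2}\sum_pU_p(CN)\lesssim x^{5/2}.
\end{equation}

Write $\St_p$ for the Steinberg representation modulo $p$. Counting fixed points on $\PP^1(\FF_p)$ gives the formula of \cite[\S3.2]{So},
\[
\tr\St_p(h)=\Big(\frac{(\tr h)^2-4}p\Big)+p\cdot\mathbf 1_{h\equiv\pm I\bmod p}.
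\]
For $h\in B_{CN}^{-1}B_{CN}$ with $h\neq I$, the integer $(\tr h)^2-4$ is a non-square discriminant of size $x^{O(1)}$. Under GRH, the sum of the Legendre symbol over $p\sim x$ is therefore $\lesssim x^{1/2}$ \cite[Theorem 5.15]{IK}. The same bound holds for the sum over $\mathcal P$. For $h=I$ the symbol vanishes. With \eqref{eq:coll}, it follows that for any coefficients $|c(\gamma)|\leq1$ independent of $p$,
\begin{equation}\label{eq:HS}
\sum_{p\in\mathcal P}\Big\|\sum_{\gamma\in B_{CN}}c(\gamma)\St_p(\gamma)^{-1}\Big\|_{\mathrm{HS}}^2\lesssim x\cdot x^{5/2}+N^2x^{1/2}\ll x^{7/2}.
\end{equation}

For $z\in D_b$ define
\[
\mathcal M_{p,\iota}(z,s)=\sum_{\ba\in\mathcal Z_b(N)}c_\iota(\ba;z,s)\St_p(\gamma_\ba)^{-1}.
\]
Suppose that $X_0(p)$ has a new resonance $s\in\Pi$. Then \eqref{eq:expand} and Cauchy--Schwarz give $\sum_\iota\vartheta^{|\iota|}\|\mathcal M_{p,\iota}(z_0,s)\|_{\mathrm{HS}}^2\gg1$ for some $z_0\in D^\flat$. Let $\Pi'$ be the $\eps$-neighborhood of $\Pi$. Since $\mathcal M_{p,\iota}$ is holomorphic, the mean value inequality gives
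\[
1\ll\sum_\iota\vartheta^{|\iota|}\int_D\int_{\Pi'}\|\mathcal M_{p,\iota}(z,s')\|_{\mathrm{HS}}^2\,d\mathrm{vol}(s')\,d\mathrm{vol}(z).
\]
On the domain of integration the coefficients $c_\iota$ are $\lesssim N^{-\omega}$, by \eqref{eq:coeff}. Summing over these $p\in\mathcal P$ and using \eqref{eq:HS}, we conclude that
\[
E_0(x)-E_0(x/2)\lesssim x^{1/2}+N^{-2\omega}x^{7/2}\ll x^{7/2-3\omega}.
\]
Summation over dyadic ranges completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BR} J. Bernstein and A. Reznikov, \emph{Subconvexity bounds for triple $L$-functions and representation theory}, Ann. of Math. \textbf{172} (2010).
\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989).
\bibitem{BD} J. Bourgain and S. Dyatlov, \emph{Fourier dimension and spectral gaps for hyperbolic surfaces}, Geom. Funct. Anal. \textbf{27} (2017).
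\bibitem{BG} J. Bourgain and A. Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $\SL_2(\FF_p)$}, Ann. of Math. \textbf{167} (2008).
\bibitem{BGS} J. Bourgain, A. Gamburd and P. Sarnak, \emph{Generalization of Selberg's $\frac3{16}$ theorem and affine sieve}, Acta Math. \textbf{207} (2011).
\bibitem{CM} I. Calder\'on and M. Magee, \emph{Explicit spectral gap for Schottky subgroups of $\SL(2,\ZZ)$}, arXiv:2303.17950.
\bibitem{CMN} I. Calder\'on, M. Magee and F. Naud, \emph{Spectral gap for random Schottky surfaces}, preprint (2024).
\bibitem{CP} M. Chardin and P. Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. \textbf{8} (1999); erratum, ibid. \textbf{11} (2002).
\bibitem{SGA} P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.
\bibitem{Weil2} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980).
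\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Fractal uncertainty for transfer operators}, Int. Math. Res. Not. (2020).
\bibitem{Gal} P. X. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971).
\bibitem{Gam} A. Gamburd, \emph{On the spectral gap for infinite index ``congruence'' subgroups of $\SL_2(\ZZ)$}, Israel J. Math. \textbf{127} (2002).
\bibitem{GK} L. Guth and N. H. Katz, \emph{Algebraic methods in discrete analogs of the Kakeya problem}, Adv. Math. \textbf{225} (2010).
\bibitem{Haa} U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979).
\bibitem{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002).
\bibitem{HV} H. A. Helfgott and A. Venkatesh, \emph{How small must ill-distributed sets be?}, in: Analytic Number Theory, Cambridge Univ. Press, 2009.
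\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{Katz} N. M. Katz, \emph{Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Ann. of Math. Stud. 116, Princeton, 1988.
\bibitem{Lut} C. Lutsko, \emph{Exceptional eigenvalue density for thin groups}, arXiv:2608.18236.
\bibitem{MW} D. W. Masser and G. W\"ustholz, \emph{Zero estimates on group varieties I}, Invent. Math. \textbf{64} (1981).
\bibitem{OW} H. Oh and D. Winter, \emph{Uniform exponential mixing and resonance free regions for convex cocompact congruence subgroups of $\SL_2(\ZZ)$}, J. Amer. Math. Soc. \textbf{29} (2016).
\bibitem{Sal} P. Salberger, \emph{Counting rational points on projective varieties}, Proc. Lond. Math. Soc. \textbf{126} (2023).
\bibitem{SX} P. Sarnak and X. Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. \textbf{64} (1991).
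\bibitem{Sel} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965.
\bibitem{So} L. Soares, \emph{Explicit spectral gap for Hecke congruence covers of arithmetic Schottky surfaces}, arXiv:2305.02228.
\end{thebibliography}

\end{document}
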